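\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[textheight=23cm,textwidth=16.5cm]{geometry}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Nul}{\mathcal{N}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}

\begin{document}

\title{Domains of trivial Diederich--Forn\ae ss index: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Liu says that a smooth bounded pseudoconvex domain in $\C^n$ has Diederich--Forn\ae ss index $1$ when its weakly pseudoconvex points form a manifold that is tangent to the null space of the Levi form and has trivial first de Rham cohomology. We give a short proof, starting from the definition of the index. It rests on one decomposition of $\ddbar r$, where $r$ is a defining function. Differentiating it shows that the D'Angelo form is closed on the null space, and dividing it by $-r$ gives the plurisubharmonicity estimate. We also recover Liu's theorems on Levi-foliations and his necessary condition.
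\end{abstract}

\section{Introduction}

Every smooth bounded pseudoconvex domain $\Omega\subset\C^n$ has a defining function $\rho$ such that $-(-\rho)^\eta$ is plurisubharmonic on $\Omega$ for some $\eta\in(0,1)$. This was proved by Diederich--Forn\ae ss \cite{DF} in 1977. The supremum of the exponents that occur, as $\rho$ varies, is the \emph{Diederich--Forn\ae ss index} of $\Omega$. Work of Kohn \cite{Ko} and Berndtsson--Charpentier \cite{BC} tied the index to Sobolev estimates for the Bergman projection. More recently, Liu--Straube \cite{LS} showed that in $\C^2$ a trivial index, that is, index $1$, implies global regularity of the $\dbar$-Neumann operator. See \cite{St} for a survey.

One would therefore like to recognize a trivial index from the boundary. Sufficient conditions were found by Forn\ae ss--Herbig \cite{FH} and Krantz--Liu--Peloso \cite{KLP}. In 2017, Liu \cite{L2} gave a topological one, which matches the regularity condition of Boas--Straube \cite{BS}. Let $\Sigma$ be the set of weakly pseudoconvex points. Liu's main theorem states that \emph{the index is $1$ if $\Sigma$ is a smooth manifold with boundary, its tangent vectors are null for the Levi form, and its first de Rham cohomology vanishes}. Simply connected complex submanifolds are the model case. Our purpose is to give a simple proof of this theorem (Theorem \ref{main}).

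Liu's argument starts from his boundary characterization of the index \cite{L1}, which involves third covariant derivatives of the distance function. A second computation then verifies the compatibility conditions of a differential equation on $\Sigma$. Yum \cite{Yu} rewrote the characterization in terms of the D'Angelo form $\alpha$. Adachi--Yum \cite{AY} reproved it by a computation in adapted coordinates, using the lemma of Boas--Straube that $d\alpha$ vanishes on the null space. Dall'Ara--Mongodi \cite{DM} showed that null directions not tangent to $\Sigma$ may be discarded. The combination of \cite{BS}, \cite{AY} and \cite{DM} is the closest earlier route to the theorem that we know. For related results, see Harrington \cite{H1,H2}.

We assume none of these results. Near the boundary we write
\[
\ddbar r=\gamma+\omega\wedge\dbar r+\partial r\wedge\bar\omega+r(\lambda-\omega\wedge\bar\omega),
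\]
where $\gamma$ is the Levi form, extended so as to be nonnegative \emph{on both sides of $\partial\Omega$}. For a nonnegative form, $d\gamma$ vanishes on the kernel of $\gamma$. Hence one exterior derivative identifies the remainder $\lambda$ with both $d\bar\omega$ and $-d\omega$ on the null space, and so $\alpha=\omega+\bar\omega$ is closed there. After division by $-r$, the same formula is a completed square, from which plurisubharmonicity can be read off. No connections, commutators, adapted frames or Whitney jets are needed.

What we contribute is this way of obtaining the boundary criterion and the closedness of $\alpha$ together. The statements themselves are due to the authors above, and several devices are borrowed. The minimum and polarization argument of Lemma \ref{kernel} comes from \cite{BS}. Differentiating a structure equation is familiar from the construction of the Godbillon--Vey class. The weight $\varepsilon|z|^2$ goes back to \cite{DF}. Primitives of $\alpha$ are extended off a submanifold in \cite{BS,H1}, and large transversal second derivatives are used in \cite{KLP,L2,DM}.

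Section \ref{prelim} contains notation and two elementary lemmas. Section \ref{boundary} treats the decomposition, and Section \ref{manifold} completes the proof of the main theorem. The last two sections are not needed for that proof. They derive the remaining results of \cite{L2}, on Levi-foliations (Section \ref{foliation}) and in the converse direction (Section \ref{converse}).

\section{Preliminaries}\label{prelim}

Smooth means $C^\infty$. Throughout, $\Omega\subset\C^n$ is a bounded pseudoconvex domain with smooth boundary, and $r$ is a fixed smooth defining function on $\C^n$. A smooth function given near a compact set is tacitly extended to $\C^n$ with a cutoff.

We call $\gamma=\sum\gamma_{j\bar k}\,dz_j\wedge d\bar z_k$ \emph{Hermitian} if its coefficient matrix is Hermitian. For a $(1,0)$-vector $v$ we put
\[
\gamma[v]=\gamma(v,\bar v)=\sum\gamma_{j\bar k}v_j\bar v_k .
\]
Inequalities between Hermitian forms refer to these values. For a $(1,0)$-form $\beta$, the symbol $|\beta|^2$ stands for $\beta\wedge\bar\beta$, whose value on $v$ is $|\beta(v)|^2$. The \emph{null space} at $p\in\partial\Omega$ is
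\[
\Nul_p=\{v\in T^{1,0}_p\C^n:\ \partial r(v)=0,\ \ddbar r[v]=0\},
\]
and $\Sigma=\{p:\Nul_p\neq0\}$. The set of unit null vectors is compact, and so is $\Sigma$.

The first lemma is a standard form of Finsler's lemma.

\begin{lemma}\label{finsler}
Let $f$ and $g\geq0$ be continuous on a compact space, with $f>0$ wherever $g=0$. Then $f+Ag>0$ for some constant $A>0$.
\end{lemma}

\begin{proof}
The open sets $\{f+Ag>0\}$ increase with $A$ and cover the space.
\end{proof}

\begin{lemma}\label{kernel}
Let $\gamma\geq0$ be a smooth Hermitian form near $p\in\C^n$, and let $K$ be the kernel of $\gamma_p$. Then $d\gamma$ vanishes at $p$ on triples of vectors in $K\oplus\overline K$.
\end{lemma}

\begin{proof}
Regard vectors as constant fields. For $v\in K$, the function $\gamma[v]$ has a minimum at $p$, so its differential vanishes there. By polarization and type, the same holds for $\gamma(X,Y)$ whenever $X,Y\in K\oplus\overline K$. Now use $d\gamma(X,Y,Z)=X\gamma(Y,Z)-Y\gamma(X,Z)+Z\gamma(X,Y)$.
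\end{proof}

\section{Analysis of the index on $\partial\Omega$}\label{boundary}

On $\partial\Omega$, let $N=(\sum|r_{z_j}|^2)^{-1}\sum r_{\bar z_j}\,\partial/\partial z_j$, so that $\partial r(N)=1$. Let $Pv=v-\partial r(v)N$ be the projection onto the complex tangent space. Define a Hermitian form $\gamma$ and a $(1,0)$-form $\omega$ at points of $\partial\Omega$ by
\[
\gamma(v,\bar w)=\ddbar r(Pv,\overline{Pw}),\qquad
\omega(v)=\ddbar r(v,\overline N)-\tfrac12\,\ddbar r[N]\,\partial r(v).
\]
Pseudoconvexity says that $\gamma\geq0$, and the kernel of $\gamma_p$ is $\Nul_p\oplus\C N_p$. Expanding the definition of $\gamma$ gives $\ddbar r=\gamma+\omega\wedge\dbar r+\partial r\wedge\bar\omega$ at points of $\partial\Omega$.

Extend $\gamma$ and $\omega$ to a tubular neighborhood $U$ of $\partial\Omega$ by keeping their coefficients constant on normal lines. Then $\gamma\geq0$ on all of $U$. A smooth function vanishing on $\partial\Omega$ is a smooth multiple of $r$, so the equation
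\begin{equation}\label{structure}
\ddbar r=\gamma+\omega\wedge\dbar r+\partial r\wedge\bar\omega+r(\lambda-\omega\wedge\bar\omega)
\end{equation}
defines a smooth Hermitian form $\lambda$ on $U$. The real form $\alpha=\omega+\bar\omega$ is the \emph{D'Angelo form}. When $r$ is the signed distance near $\partial\Omega$, it agrees on null directions with $4\theta$, where $\theta$ is the form in \cite[Definition 4.1]{L2}.

\begin{lemma}\label{key}
For $p\in\partial\Omega$, we have $d\bar\omega=\lambda=-d\omega$ on $\Nul_p\oplus\overline{\Nul_p}$. In particular, $d\alpha=0$ there.
\end{lemma}

\begin{proof}
Apply $d$ to \eqref{structure} at $p$, and restrict to $K\oplus\overline K$, where $K=\Nul_p\oplus\C N_p$. The term $d\gamma$ drops out by Lemma \ref{kernel}. Since $r(p)=0$ and $d\dbar r=-d\partial r=\ddbar r$, we get
\[
0=\dbar r\wedge d\omega-\partial r\wedge d\bar\omega-\ddbar r\wedge(\omega+\bar\omega)+dr\wedge(\lambda-\omega\wedge\bar\omega).
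\]
On this space $\ddbar r=\omega\wedge\dbar r+\partial r\wedge\bar\omega$, and hence $\ddbar r\wedge(\omega+\bar\omega)=-dr\wedge\omega\wedge\bar\omega$. What remains is
\[
\partial r\wedge(\lambda-d\bar\omega)+\dbar r\wedge(\lambda+d\omega)=0 .
\]
Evaluate this on $(N,X,Y)$ and on $(\overline N,X,Y)$ with $X,Y\in\Nul_p\oplus\overline{\Nul_p}$, noting that $\partial r$ and $\dbar r$ annihilate $X$ and $Y$.
\end{proof}

\begin{definition}
For $\kappa\in(0,1)$ and a smooth real function $\psi$, put
\[
Q_\psi=\ddbar\psi-\lambda-\frac{\kappa}{1-\kappa}\,|\omega-\partial\psi|^2 .
\]
We say that $\psi$ is \emph{$\kappa$-admissible on} $E\subset\partial\Omega$ if $Q_\psi[v]>0$ for all $p\in E$ and all nonzero $v\in\Nul_p$.
\end{definition}

By Lemma \ref{key}, for a null vector $v$ we have
\begin{equation}\label{null}
Q_\psi[v]=-d\bar\beta(v,\bar v)-\frac{\kappa}{1-\kappa}\,|\beta(v)|^2,\qquad\text{where }\beta=\omega-\partial\psi .
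\end{equation}
The next theorem is thus the sufficiency half of the criterion of Liu and Yum.

\begin{theorem}\label{criterion}
If some $\psi$ is $\kappa$-admissible on $\Sigma$, then the index of $\Omega$ is at least $\kappa$.
\end{theorem}

\begin{proof}
Fix $0<\eta<\kappa$. Let $\rho=re^{-\psi}$, $u=-\log(-\rho)$ and $f=-(-\rho)^\eta=-e^{-\eta u}$. Then
\[
\ddbar f=\eta e^{-\eta u}\bigl(\ddbar u-\eta|\partial u|^2\bigr),\qquad
\partial u=\frac{\partial r}{-r}+\partial\psi,\qquad
\ddbar u=\frac{\ddbar r}{-r}+\Bigl|\frac{\partial r}{-r}\Bigr|^2+\ddbar\psi .
\]
Substituting \eqref{structure} completes a square. With $\beta=\omega-\partial\psi$, we obtain on $U\cap\Omega$
\begin{equation}\label{square}
\ddbar u=\frac{\gamma}{-r}+|\partial u+\beta|^2+\ddbar\psi-\lambda .
\end{equation}
The elementary inequality $|a+b|^2\geq\kappa|a|^2-\frac{\kappa}{1-\kappa}|b|^2$ now gives
\begin{equation}\label{lower}
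\ddbar u-\eta|\partial u|^2\ \geq\ Q_\psi+\frac{1}{-r}\,\gamma+\frac{\kappa-\eta}{r^2}\,|\partial r-r\partial\psi|^2 .
\end{equation}
The form $G=\gamma+|\partial r-r\partial\psi|^2$ is nonnegative, and its kernel at $p\in\partial\Omega$ is $\Nul_p$. Lemma \ref{finsler}, applied to the unit vectors based on $\partial\Omega$, gives $A$ such that $Q_\psi+AG$ is positive definite on $\partial\Omega$, and hence near it. Close to $\partial\Omega$, both $1/(-r)$ and $(\kappa-\eta)/r^2$ exceed $A$. By \eqref{lower}, $f$ is therefore plurisubharmonic on $\{z\in\Omega:f(z)>-3c\}$ for some $c>0$.

Take a smooth convex nondecreasing function $h$ that is constant for $t\leq-2c$ and equals $t$ for $t\geq-c$. Then $h\circ f$ is smooth, negative and plurisubharmonic on $\Omega$. The function $\tilde\rho=-(-h\circ f)^{1/\eta}$ equals $\rho$ near $\partial\Omega$, so it extends to a defining function, and $-(-\tilde\rho)^\eta=h\circ f$.
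\end{proof}

\section{The index and the cohomology of a submanifold}\label{manifold}

In this section, $S$ is a compact smooth embedded submanifold of $\partial\Omega$, with or without boundary and not necessarily connected. We say that $S$ is \emph{tangent to the null space} if $T_pS\subset\Nul_p\oplus\overline{\Nul_p}$ for all $p\in S$. The null space is allowed to contain further directions.

\begin{lemma}\label{weight}
If the pullback of $\alpha$ to $S$ is exact, then for each $\kappa\in(0,1)$ there is a function that is $\kappa$-admissible on $S$.
\end{lemma}

\begin{proof}
Let $\phi_0$ be a real primitive of $\alpha$ on $S$. Cover $S$ by finitely many real charts $(x,y)$ of $\C^n$ in which $S$ is $\{y=0\}$ or $\{y=0,\ x_1\geq0\}$. In each chart, extend $\phi_0(x)$ smoothly across $x_1=0$ if necessary, and consider the two functions
\[
\phi_0(x)+\sum_j\alpha(\partial/\partial y_j)\,y_j\qquad\text{and}\qquad\sum_jy_j^2 .
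\]
Glue them with a partition of unity near $S$, and call the results $\phi$ and $\sigma$. The local pieces agree on $S$ to first order. So at every point of $S$, in all directions of $\C^n$, we have
\[
d\phi=\alpha,\qquad d\sigma=0,\qquad\ddbar\sigma\geq0 .
\]
Moreover, $\ddbar\sum y_j^2=2\sum|\partial y_j|^2$ on $S$. Thus $\ddbar\sigma[v]=0$ only if $v$ and $\bar v$ lie in $\C\otimes T_pS$.

Let $v\neq0$ be a null vector at $p\in S$ with $\ddbar\sigma[v]=0$. The form $\bar\omega-\dbar\phi$ vanishes at all points of $S$, so its exterior derivative vanishes on the tangent pair $(v,\bar v)$. For $\psi=\phi+\varepsilon|z|^2$, formula \eqref{null} therefore gives
\begin{equation}\label{eps}
Q_\psi[v]=\varepsilon\sum|v_j|^2-\frac{\kappa}{1-\kappa}\,\varepsilon^2\Bigl|\sum\bar p_jv_j\Bigr|^2>0,
\end{equation}
provided that $0<\varepsilon\max_{\partial\Omega}|z|^2<(1-\kappa)/\kappa$. At points of $S$ we have $Q_{\psi+A\sigma}=Q_\psi+A\,\ddbar\sigma$, because $d\sigma=0$. By Lemma \ref{finsler}, applied to the unit null vectors based on $S$, the function $\psi+A\sigma$ is $\kappa$-admissible on $S$ for some $A$.
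\end{proof}

\begin{theorem}[Liu]\label{main}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain with smooth boundary, and suppose that $\Sigma\subset S$. The Diederich--Forn\ae ss index of $\Omega$ is $1$ in each of the following cases:
\begin{enumerate}[(a)]
\item the pullback of $\alpha$ to $S$ is exact;
\item $S$ is tangent to the null space and $H^1_{\mathrm{dR}}(S)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (a), Lemma \ref{weight} and Theorem \ref{criterion} show that the index is at least $\kappa$ for every $\kappa<1$. In case (b), the pullback of $\alpha$ is closed by Lemma \ref{key}. It is therefore exact, and (a) applies.
\end{proof}

\begin{remark}
Take $S=\Sigma$. Case (b) is Theorem 5.2 of \cite{L2}, and it contains Theorem 3.4 there, on simply connected complex submanifolds. Case (a) contains Theorem 4.2 of \cite{L2}. The cohomology in \cite{L2} is built from forms that extend to a neighborhood of $\Sigma$; this changes nothing, since $\alpha$ is such a form.

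If $S$ is totally real, then $\ddbar\sigma$ is positive definite on $S$, so $A\sigma$ is already admissible for large $A$ and no primitive is needed. In particular, the index is $1$ when $\Sigma$ is a real curve, which is Theorem 5.3 of \cite{L2}.
\end{remark}

\section{Extension to Levi-foliations}\label{foliation}

Suppose now that $\Sigma$ is a disjoint union of connected complex manifolds with boundary, called \emph{leaves}, and that each $\Nul_p$ is the $(1,0)$-tangent space of the leaf through $p$. Following \cite[Definition 3.6]{L2}, a foliation is \emph{trivial} if there are coordinates that place $\Sigma$ in $\mathbb B^m\times[0,1]$, with the leaves as the connected slices. We use only the last coordinate $\tau$. Cases (a) and (b) below give Theorems 4.3 and 3.7 of \cite{L2}, respectively.

\begin{theorem}\label{leaves}
In this setting, the index of $\Omega$ is $1$ in each of the following cases:
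\begin{enumerate}[(a)]
\item there is a smooth real function $\phi$ near $\Sigma$ with $d\phi=\alpha$ along every leaf;
\item every leaf $M$ is a compact embedded submanifold with $H^1_{\mathrm{dR}}(M)=0$, and the leaves are the connected components of the sets $\Sigma\cap\{\tau=t\}$ for a smooth real function $\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\kappa\in(0,1)$. By Theorem \ref{criterion}, it suffices to find a $\kappa$-admissible function on $\Sigma$.

(a) The leaves are complex, so $\bar\omega-\dbar\phi$ pulls back to zero on each of them. Hence \eqref{eps} holds for $\psi=\phi+\varepsilon|z|^2$ and every nonzero null vector.

(b) Let $M$ be a leaf. Lemmas \ref{key} and \ref{weight} give a function $\psi_M$ that is $\kappa$-admissible on $M$. Since the unit null vectors form a compact set, $\psi_M$ is $\kappa$-admissible on $\Sigma\cap V$ for some open $V\supset M$.

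Say $M$ is a component of the compact set $F=\Sigma\cap\{\tau=t\}$. A component of a compact metric space has arbitrarily small open and closed neighborhoods. So there is an open set $W$ with $M\subset W\subset V$ and $F\cap\partial W=\emptyset$. Choose a smooth $g\geq0$ on $\mathbb R$ with $g(t)=1$ and $g=0$ near $\tau(\Sigma\cap\partial W)$. Put $\chi_M=g\circ\tau$ on $W$ and $\chi_M=0$ elsewhere. This function is smooth near $\Sigma$, constant on every leaf, and equal to $1$ on $M$.

Finitely many of the $\chi_M$ have positive sum on $\Sigma$. Dividing by that sum gives a partition of unity $\{\chi_i\}$ near $\Sigma$, with corresponding functions $\psi_i$. Let $\psi=\sum\chi_i\psi_i$. For a null vector $v\neq0$ we have $\partial\chi_i(v)=0$ and $\ddbar\chi_i[v]=0$, because $\chi_i$ is constant on the leaves. The convexity of $|\cdot|^2$ then yields $Q_\psi[v]\geq\sum\chi_i\,Q_{\psi_i}[v]>0$.
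\end{proof}

\section{A necessary condition for trivial index}\label{converse}

Identity \eqref{square} also gives the necessary conditions in Theorem 3.11 and Corollary 3.13 of \cite{L2}. The final integration by parts is Liu's Caccioppoli argument.

\begin{theorem}
Suppose that the index of $\Omega$ is $1$. Then there are smooth real functions $\psi_k$ such that, on every complex manifold $M\subset\partial\Omega$, we have $\dbar\psi_k\to\bar\omega$ in $L^2_{\mathrm{loc}}(M)$. In particular, any distributional limit $\psi$ of the $\psi_k$ on $M$ solves $\dbar\psi=\bar\omega$ there.
\end{theorem}

\begin{proof}
Let $-(-re^{-\psi})^\eta$ be plurisubharmonic, and define $u$ and $\beta$ as in the proof of Theorem \ref{criterion}. Then $\ddbar u\geq\eta|\partial u|^2$. Fix $v\in\Nul_p$ and put $a=-\beta(v)/(1-\eta)$. Let $z\to p$ along the inner normal, and choose $v_z=v+s_zN_p$ so that $\partial u(v_z)=a$ at $z$. This condition reads $(\partial r-r\partial\psi)(v_z)=-ra$, so $s_z$ exists and tends to $0$. Also $\gamma_z[v_z]=\gamma_p[v_z]=0$. Evaluating \eqref{square} on $v_z$ and passing to the limit, we find
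\[
0\leq(\ddbar\psi-\lambda)[v]+|a+\beta(v)|^2-\eta|a|^2=-d\bar\beta(v,\bar v)-\frac{\eta}{1-\eta}\,|\beta(v)|^2 .
\]
The $(1,0)$-tangent vectors of $M$ are null. In holomorphic coordinates on $M$, write $\beta=\sum\beta_j\,dw_j$. The inequality becomes $\frac{\eta}{1-\eta}|\beta_j|^2\leq-\partial\bar\beta_j/\partial w_j$. Multiply by $\chi^2$, where $\chi$ is a real test function, and integrate by parts. The Cauchy--Schwarz inequality gives
\[
\|\chi\beta_j\|_{L^2}\leq\frac{2(1-\eta)}{\eta}\,\|\partial\chi/\partial w_j\|_{L^2}.
\]
Now let $\eta\to1$. For a foliation, this bound is uniform over the leaves in a foliation chart.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} M. Adachi and J. Yum, \emph{Diederich--Forn\ae ss and Steinness indices for abstract CR manifolds}, arXiv:2003.01330.

\bibitem{BC} B. Berndtsson and P. Charpentier, \emph{A Sobolev mapping property of the Bergman kernel}, Math. Z. 235 (2000), 1--10.

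\bibitem{BS} H. P. Boas and E. J. Straube, \emph{De Rham cohomology of manifolds containing the points of infinite type, and Sobolev estimates for the $\dbar$-Neumann problem}, J. Geom. Anal. 3 (1993), 225--235.

\bibitem{DM} G. M. Dall'Ara and S. Mongodi, \emph{The core of the Levi distribution}, J. \'Ec. polytech. Math. 10 (2023), 1047--1095.

\bibitem{DF} K. Diederich and J. E. Forn\ae ss, \emph{Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions}, Invent. Math. 39 (1977), 129--141.

\bibitem{FH} J. E. Forn\ae ss and A.-K. Herbig, \emph{A note on plurisubharmonic defining functions in $\C^n$}, Math. Ann. 342 (2008), 749--781.

\bibitem{H1} P. S. Harrington, \emph{The Diederich--Forn\ae ss index and good vector fields}, arXiv:1705.05815.

\bibitem{H2} P. S. Harrington, \emph{The strong Diederich--Forn\ae ss index on $C^2$ domains in Hermitian manifolds}, arXiv:2209.04679.

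\bibitem{Ko} J. J. Kohn, \emph{Quantitative estimates for global regularity}, in Analysis and Geometry in Several Complex Variables (Katata, 1997), Birkh\"auser, 1999, 97--128.

\bibitem{KLP} S. G. Krantz, B. Liu and M. M. Peloso, \emph{Geometric analysis on the Diederich--Forn\ae ss index}, arXiv:1606.02343.

\bibitem{L1} B. Liu, \emph{The Diederich--Forn\ae ss index I: for domains of non-trivial index}, arXiv:1701.00293.

\bibitem{L2} B. Liu, \emph{The Diederich--Forn\ae ss index II: for domains of trivial index}, arXiv:1701.07418. Statement numbers refer to the version dated March 9, 2017.

\bibitem{LS} B. Liu and E. J. Straube, \emph{Diederich--Forn\ae ss index and global regularity in the $\dbar$-Neumann problem: domains with comparable Levi eigenvalues}, arXiv:2207.14197.

\bibitem{St} E. J. Straube, \emph{Regularity in the $\dbar$-Neumann problem, D'Angelo forms, and Diederich--Forn\ae ss index}, arXiv:2504.03562.

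\bibitem{Yu} J. Yum, \emph{CR-invariance of the Steinness index}, arXiv:1908.01214.

\end{thebibliography}

\end{document}
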